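# Stable tuning of the dipolar interaction in trapped quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast rotation of the atomic dipoles changes the strength and sign of the averaged dipolar interaction in a Bose-Einstein condensate, but the tuned condensate has been found to be dynamically unstable. We prove, for the full three-dimensional Gross-Pitaevskii equation, that this instability can be avoided in a harmonic trap with commensurate frequencies. For almost all couplings with a positive averaged interaction, rotation at any sufficiently high multiple of the trap frequency gives an exact periodic condensate. It is linearly stable in all modes, and its quantum depletion stays bounded for all times. Without this locking, a fraction of the rotation frequencies $\Omega$ that tends to one gives a mean-field lifetime of at least $\exp(\Omega^\kappa/5)$, for any $0<\kappa<1/14$. The results cover every cone angle and, at the magic angle, arbitrarily strong dipoles.

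---

Control of the interatomic forces is one of the main assets of ultracold gases. For the dipolar force, Giovanazzi, Görlitz and Pfau [1] proposed to let the polarizing field precess rapidly on a cone of angle $\varphi$. The time-averaged interaction is then multiplied by $\alpha=(3\cos^2\varphi-1)/2$, so it can be reduced, cancelled or inverted. They also suggested stabilizing strongly dipolar condensates in this way. The inverted interaction underlies predictions ranging from two-dimensional solitons [2] to antidipolar liquids [3].

The tuning was observed in dysprosium, together with a much shorter lifetime [4]. Prasad *et al.* found the rotating Thomas-Fermi solutions to be dynamically unstable, and concluded that this prevents a long-lived tuned state [5,6]. Simulations by Baillie and Blakie [7], which retain the kinetic energy, showed that faster rotation postpones the instability, with an onset time growing roughly in proportion to $\Omega$. Whether it can be removed has, to our knowledge, remained open. The obstacle is that a drive of any frequency can resonantly create pairs of fast atoms. In a uniform gas their parametric growth rate does not decrease with $\Omega$.

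In this Letter we show that the trap can remove the instability, with no change to the rotating field of Ref. [1]. A fast atom spends little time inside the cloud, so it couples weakly to the drive and its energy lies close to an oscillator level. For commensurate trap frequencies these levels leave gaps in the pair spectrum at all high energies, and the harmonics of the drive can be placed in them.

Several ingredients have precedents. Escape from the cloud sets the threshold for matter-wave jets [8]. Spectral clusters go back to Weinstein [9], and the role of sum resonances to Krein [10]. Our transformations are related to those used for the weakly forced linear oscillator [11], the rapidly driven Klein-Gordon equation [12] and prethermal lattice systems [13]. Here the equation is nonlinear, and neither the interaction nor its modulation is small.

*Rotating the dipoles in a trapped condensate*—We set $\hbar$ and the atomic mass to one and normalize $\psi$ to one. The dipoles follow the direction

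$$\mathbf e(\theta)=\cos\varphi\,\hat{\mathbf z}+\sin\varphi\,(\cos\theta\,\hat{\mathbf x}+\sin\theta\,\hat{\mathbf y}),\qquad \theta=\Omega t .$$

The Gross-Pitaevskii equation is

$$i\dot\psi=\mathcal H\psi\equiv\big(H_0+U(\theta)[|\psi|^2]\big)\psi , \tag{1}$$

where $H_0=-\frac12\nabla^2+V_{\rm tr}$ and $V_{\rm tr}$ is an axially symmetric harmonic trap with frequencies $\omega_r,\omega_z$. The operator $U$ multiplies Fourier transforms by

$$g+g_d\big[3(\mathbf e\cdot\hat{\mathbf k})^2-1\big]=\sum_{|p|\le2}U_p\,e^{-ip\theta},\qquad U_0=g+\alpha g_d(3\hat k_z^2-1). \tag{2}$$

Here $g$ includes the atom number and $g_d=\varepsilon_{\rm dd}\,g$. A subscript $p$ on a periodic quantity always denotes this Fourier coefficient.

Let $\chi$ be a real, axially symmetric, normalized solution of the averaged equation $(H_0+U_0[\chi^2])\chi=\mu\chi$ with finite energy. By elliptic regularity it is a Schwartz function. Define the mean field $\Phi=U[\chi^2]$, the exchange operator $Gf=\chi U[\chi f]$, and $Q=1-|\chi\rangle\langle\chi|$. We assume that $\chi$ is stable or metastable in the averaged theory:

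**(S)** The operators $A_-=Q(H_0-\mu+\Phi_0)Q$ and $A_+=A_-+2QG_0Q$ are strictly positive on $\chi^\perp$.

This holds for the ground state whenever $U_0>0$, that is, in the region

$$-g/2<\alpha g_d<g. \tag{3}$$

Indeed, the energy is then convex in the density, so the positive ground state is unique. It is the lowest eigenfunction of $H_0+\Phi_0$, and $G_0\ge0$.

The Bogoliubov frequencies $0<E_1\le E_2\le\dots$ of $\chi$ are the eigenvalues of $D=(A_-^{1/2}A_+A_-^{1/2})^{1/2}$. We also put $E_0=0$.

To remove the global phase, write $\psi=e^{-i\beta}\xi$ with $\xi=\sqrt{1-\|w\|^2}\,\chi+w$ and $w\perp\chi$. Equation (1) becomes

$$i\dot w=Q\mathcal H\xi-\dot\beta\,w,\qquad \dot\beta=\frac{\mathrm{Re}\langle\chi,\mathcal H\xi\rangle}{\sqrt{1-\|w\|^2}}, \tag{4}$$

which is Hamilton's equation for the energy of $\xi$. Here $\|\cdot\|$ is the $L^2$ norm. We also use the domain $X$ of $H_0$, with $\|f\|_X=\|H_0f\|$. Constants $C,c>0$ depend on the trap, the couplings, $\varphi$ and $\chi$, but not on $\Omega$ or on the order $J$ introduced next.

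*Stability of the tuned condensate*—For $J\in\{1,2,\dots,\infty\}$, the detuning of the first $J$ harmonics from all one- and two-quasiparticle resonances is

$$\gamma_J(\Omega)=\min\Big\{1,\ \inf_{1\le p\le J}\ \inf_{a,b\ge0}|p\Omega-E_a-E_b|\Big\}. \tag{5}$$

It has to be compared with $\eta=\Omega^{-1/2}\ln\Omega$.

**Theorem.** Assume (S). There are constants $C_0,\Omega_0$ with the following property. If $\Omega\ge\Omega_0$ and $\gamma\equiv\gamma_J(\Omega)\ge C_0\eta$, there is a $2\pi$-periodic function $w_*(\theta)\perp\chi$, with $\|w_*\|_X\le C/(\gamma\Omega)$, such that:

(a) $w_*(\Omega t)$ solves (4) up to an error of $X$ norm at most $Ce^{-J}$. For $J=\infty$ it is an exact solution.

(b) Every solution of (4) linearized about $w_*$ obeys
$$\|\delta w(t)\|\le C\,\|\delta w(s)\|\exp\big(Ce^{-J}|t-s|\big).$$

(c) Let $T\ge1$ and $\delta=\|w(0)-w_*(0)\|_X+Te^{-J}$. If $\Omega^2T^3\delta\le c$, the solution of the nonlinear equation (4) obeys $\|w(t)-w_*(\Omega t)\|_X\le C\Omega T\delta$ for $0\le t\le T$.

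(d) For $J=\infty$, the number of quanta that the Bogoliubov evolution creates from the vacuum of $\delta w$ is bounded uniformly in time.

The hypothesis on $\gamma$ can be met when $\omega_z/\omega_r$ is rational. In that case we choose the unit of frequency so that both trap frequencies are integers, and put $\zeta=\omega_r+\omega_z/2-\mu$.

**Corollary 1 (locked rotation).** Assume (S), and suppose that
$$2\zeta\notin\mathbb Z,\qquad \zeta+E_a\notin\mathbb Z\quad\text{for all }a\ge1. \tag{6}$$
Then the theorem applies with $J=\infty$ to every sufficiently large integer $\Omega$, and $\|w_*\|_X\le C/\Omega$. For each cone angle, the ground state satisfies (6) for almost all $(g,g_d)$ in the region (3).

**Corollary 2 (most frequencies).** Assume only (S), and let $0<\kappa<1/14$. The theorem applies with $J=\lceil\Lambda^\kappa\rceil$ to all $\Omega\in[\Lambda,\Lambda+1]$ outside a set whose measure tends to zero as $\Lambda\to\infty$. For these frequencies the growth rate of all modes is at most $Ce^{-\Omega^\kappa}$. The solution starting from $w_*(0)$ stays within $C\Omega^{-1/2}$ of $\chi$ in $X$, up to a phase, for $t\le\exp(\Omega^\kappa/5)$.

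*Expanding around the averaged state*—To work on all of $L^2$, we let the component of $w$ along $\chi$ be a free oscillator of frequency $E_1$. Thus $A_\pm=E_1$ on $\chi$. This component is decoupled, adds no new frequency, and is discarded at the end.

By axial symmetry $\langle\chi,\Phi\chi\rangle$ does not depend on $\theta$, so $\dot\beta=\mu$ at $w=0$. For $u=(w,\bar w)$ and $\sigma=\mathrm{diag}(1,-1)$, Eq. (4) therefore reads

$$i\dot u=L(\theta)u+F(\theta)+\mathcal N(\theta,u),\qquad L=\sigma(H_0-\mu+W), \tag{7}$$

$$W=\begin{pmatrix}\Phi+G&G\\ G&\Phi+G\end{pmatrix}+\text{finite rank}.$$

The finite-rank terms are built from Schwartz functions. The force $F$ has components $\pm Q(\Phi-\Phi_0)\chi$, so it is Schwartz and has zero mean. All coefficients contain only harmonics $|p|\le2$.

The operator $U$ is bounded on $L^2$ and on the Sobolev algebra $H^2\subset L^\infty$. Hence $(f_1,f_2,f_3)\mapsto U[f_1f_2]f_3$ is bounded on $X$. It is also bounded into $L^2$ when one factor is only in $L^2$. It follows that $\mathcal N$ is a convergent power series near zero in $X$, beginning at second order. Its derivative $\mathcal N'(u)$ has norm at most $C\|u\|_X$ on both $X$ and $L^2$.

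We call an operator $R$ *Hamiltonian* if $\sigma R$ is Hermitian. Both $L$ and $\mathcal N'$ are Hamiltonian. Transformations $Y$ with $Y^\dagger\sigma Y=\sigma$, which we call *canonical*, preserve this property.

The averaged operator $L_0$ is diagonalized by a bounded canonical map. Since $A_\pm$ are positive and differ by a bounded operator, $cA_-^2\le D^2\le CA_-^2$. The square root is operator monotone, so $cA_-\le D\le CA_-$. Thus $M=A_-^{1/2}D^{-1/2}$ is bounded and boundedly invertible. Substituting $\mathrm{Re}\,w=M\,\mathrm{Re}\,w'$ and $\mathrm{Im}\,w=(M^\dagger)^{-1}\mathrm{Im}\,w'$ defines a map $B$ with

$$B^{-1}L_0B=\sigma D. \tag{8}$$

*Coupling the drive to fast atoms*—Let $\Pi_n$ project onto the energies $n-1<H_0\le n$, and let $\rho=(1+r^2)^{-1/2}$. The short time spent near the cloud is expressed by

$$\|\rho\,\Pi_n\|\le Cn^{-1/4}. \tag{9}$$

To prove this we use a standard positive-commutator argument [14]. Take $f=\Pi_nf$ with $\|f\|=1$, so that $\|(H_0-n)f\|\le1$ and $\|\nabla f\|+\|rf\|\le C\sqrt n$. With $a_j=\arctan x_j$ and $\mathcal A=-\frac i2\sum_j(a_j\partial_j+\partial_ja_j)$,

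$$\langle f,i[H_0,\mathcal A]f\rangle=\sum_j\int\Big[a_j'|\partial_jf|^2-\big(\tfrac14a_j'''+a_j\partial_jV_{\rm tr}\big)|f|^2\Big].$$

The left side is at most $2\|\mathcal Af\|\le C\sqrt n$. Since $a_j'\ge\rho^2$, we obtain $\|\rho\nabla f\|^2\le C\sqrt n$. Pairing $(H_0-n)f$ with $\rho^2f$, and using that $\rho^2V_{\rm tr}$ is bounded, gives $n\|\rho f\|^2=\frac12\|\rho\nabla f\|^2+O(1)$. This proves (9).

Now let $O$ be a matrix entry of some $W_p$. The dipolar potentials $\Phi_p$ and all their derivatives decay at least as $r^{-3}$, and derivatives commute with $U$. By the Leibniz rule, $H_0^2O$ is therefore a finite sum of terms $\rho K\rho\,\mathcal M$. Here $K$ is bounded and $\mathcal M$ is a monomial of degree at most four in the $x_j$ and $\partial_j$.

Expressed in ladder operators, $\mathcal M$ maps the range of $\Pi_m$ into a bounded number of neighbouring energy windows, with norm at most $Cm^2$. Applying (9) on both sides gives

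$$\|\Pi_nO\,\Pi_m\|\le Cn^{-1/2}(m/n)^{7/4}\qquad(n\ge m).$$

The same bound holds for $O^\dagger$. Passing to the norm of $X$ costs a factor of order $n/m$. Hence, for all $n$ and $m$, on both $L^2$ and $X$,

$$\|\Pi_nW_p\,\Pi_m\|\le C(n+m)^{-1/2}. \tag{10}$$

*Removing the fast drive*—For periodic operators and vectors we use the norm $|R|_*=\sum_pe^{|p|}\|R_p\|$, which is submultiplicative. We write $[R]_J$ for the part with $|p|\le J$. The remaining part is at most $e^{-J}|R|_*$ at every $\theta$.

If $Z=[\mathcal K,S]$ and $R$ are bounded, differentiating $e^{-sS}\mathcal Ke^{sS}$ with respect to $s$ gives

$$e^{-S}(\mathcal K+R)e^{S}=\mathcal K+R+Z+\mathcal E, \tag{11}$$

$$\mathcal E=e^{-S}Re^{S}-R+\int_0^1\big(e^{-sS}Ze^{sS}-Z\big)\,ds .$$

For $|S|_*\le1$ we have $|\mathcal E|_*\le C|S|_*(|R|_*+|Z|_*)$.

First take $\mathcal K=\sigma\hat H-i\Omega\partial_\theta$ with $\hat H=\sum_nn\Pi_n$, and $R=L-\sigma\hat H$, which is bounded. Split $V=L-L_0$ into blocks labelled by the harmonic $p=\pm1,\pm2$, the windows $n,m$, and the eigenvalues $s,s'$ of $\sigma$. Commutation with $\mathcal K$ multiplies such a block by

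$$\Delta=sn-s'm-p\Omega .$$

Let $V^{\rm r}$ be the sum of the blocks with $|\Delta|<1$. Let $S_1$ be the sum of the other blocks, each divided by $-\Delta$. Then $[\mathcal K,S_1]=V^{\rm r}-V$.

By (10), the blocks of $V^{\rm r}$ and $S_1$ are bounded by $C(n+m)^{-1/2}/(1+|\Delta|)$. We sum this over $m$ at fixed $n$. The terms with $n+m\le\Omega/2$ have $|\Delta|\ge\Omega/2$ and contribute at most $C\Omega^{-1/2}$. The other terms have $n+m\ge c(\Omega+|\Delta|)$ and contribute at most

$$C\sum_{j\ge0}\frac{1}{(1+j)\sqrt{\Omega+j}}\le C\eta .$$

The sum over $n$ at fixed $m$ is bounded in the same way. Schur's test then gives $|V^{\rm r}|_*+|S_1|_*\le C\eta$, and (11) yields

$$e^{-S_1}(L-i\Omega\partial_\theta)e^{S_1}=L_0-i\Omega\partial_\theta+R_1,\qquad |R_1|_*\le C\eta, \tag{12}$$

on both $L^2$ and $X$. Since $\Delta$ changes sign under taking adjoints, $\sigma S_1$ is anti-Hermitian and $e^{S_1}$ is canonical. The drive has thus become small uniformly over all modes, without any resonance condition.

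*Constructing the rotating condensate*—We now prove (a), measuring all norms in $X$. The vector $u_1=\sum_{p\ne0}F_pe^{-ip\theta}/(p\Omega)$ solves $i\Omega\partial_\theta u_1=F$, and $|u_1|_*+|Lu_1|_*\le C/\Omega$. For a periodic solution $u=u_1+e^{S_1}y$, Eq. (7) becomes

$$(L_0-i\Omega\partial_\theta)y+\mathcal G(y)=0,$$

$$\mathcal G(y)=R_1y+e^{-S_1}\big(Lu_1+\mathcal N(u_1+e^{S_1}y)\big).$$

By (8) and (5), $\|(L_0-p\Omega)^{-1}\|\le C/\gamma$ on $L^2$ for $|p|\le J$. The case $p=0$ uses $E_1>0$. The bound also holds on $X$, whose norm is equivalent to the graph norm of $L_0$.

Consider the map

$$y\mapsto-(L_0-i\Omega\partial_\theta)^{-1}[\mathcal G(y)]_J .$$

It sends $0$ to a vector of norm at most $C/(\gamma\Omega)$. On a ball of twice that radius its Lipschitz constant is at most

$$C\Big(\frac\eta\gamma+\frac1{\gamma^2\Omega}\Big),$$

which is below $1/2$ when $C_0$ is large. The map therefore has a fixed point.

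Every step respects the symmetry that exchanges the two components and conjugates them. The resulting $u_*$ thus has the form $(w_*,\bar w_*)$, with $|u_*|_*\le C/(\gamma\Omega)$. The only error in (7) is $e^{S_1}(\mathcal G-[\mathcal G]_J)$, which is at most $Ce^{-J}$. Applying $Q$ discards the auxiliary oscillator and proves (a).

*Suppressing the creation of pairs*—The linearized equation has the generator $L_*=L+\mathcal N'(u_*)$, and $|\mathcal N'(u_*)|_*\le C/(\gamma\Omega)\le C\eta$. From now on operator norms refer to $L^2$. After the transformations $e^{S_1}$ and $B$, the generator is $\sigma D+R$ with $R$ Hamiltonian and $|R|_*\le C\eta$. Only the part $R^{\rm od}$ that is off-diagonal with respect to $\sigma$ can cause growth.

Take now $\mathcal K=\sigma D-i\Omega\partial_\theta$. For an off-diagonal $Z$ with harmonics $|p|\le J$, the equation $[\mathcal K,S]=Z$ has the divisors $\pm(E_a+E_b)-p\Omega$. All of them have modulus at least $c\gamma$.

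As in Ref. [15], choose a function $h$ with $\int|h|\le C/\gamma$ and $\int h(t)e^{itx}dt=1/x$ for $|x|\ge c\gamma$. The upper block of the solution is

$$S_p^{+-}=\int h(t)\,e^{it(D-p\Omega)}Z^{+-}_p\,e^{itD}\,dt ,$$

and the lower block is analogous. Hence $|S|_*\le C|Z|_*/\gamma$.

With $S$ defined in this way and $\mathcal E$ as in (11), we solve

$$Z=-[R+\mathcal E]_J^{\rm od}.$$

On the ball $|Z|_*\le2|R|_*$ the right side is a contraction with constant $C\eta/\gamma<1/2$. It preserves Hamiltonian $Z$, for which $e^S$ is canonical. Call the solution $S_2$.

The periodic canonical map $Y=e^{S_1}Be^{S_2}$ and its inverse are bounded by $C$. By (11), it transforms the linearized equation into

$$i\dot y=(\sigma D+R_2)y,\qquad |R_2|_*\le C\eta,\qquad [R_2]^{\rm od}_J=0. \tag{13}$$

The diagonal blocks of $R_2$ are Hermitian, so $\big|\frac{d}{dt}\|y\|^2\big|\le C\eta e^{-J}\|y\|^2$. This proves (b).

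For (c), the hypothesis implies $T\le e^J$, so the linear propagator $\mathcal U(t,s)$ is bounded on $L^2$ within $[0,T]$. If $v$ solves the linearized equation, then $\dot v$ solves it with the source $\dot L_*v$, where $\|\dot L_*\|\le C\Omega$. Since $\|v\|_X$ is equivalent to $\|\dot v\|+\|v\|$, Duhamel's formula bounds $\mathcal U$ on $X$ by $C\Omega T$.

Applying Duhamel's formula to the nonlinear equation, $\varrho=\sup_t\|w-w_*\|_X$ satisfies

$$\varrho\le C\Omega T(\delta+T\varrho^2)$$

as long as it is small. If $\Omega^2T^3\delta\le c$, continuity in time gives $\varrho\le2C\Omega T\delta$. The solution therefore extends to time $T$, and (c) follows.

*Bounding the quantum depletion*—Let $J=\infty$ and $\mathcal U=\mathcal U(t,0)$. The number of quanta created from the vacuum is $\frac18\|[\sigma,\mathcal U]\|_{\rm HS}^2$, where HS denotes the Hilbert-Schmidt norm. Measuring the fluctuations orthogonally to the moving condensate, rather than to $\chi$, changes the field by a periodic finite-rank map and does not affect boundedness.

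We first treat one period $\tau=2\pi/\Omega$. Up to finite rank, signs and conjugation, the off-diagonal blocks of $L_*$ are $f\mapsto\xi_*U[\xi_*f]$. In three dimensions, multiplication by an $L^2$ function composed with $H_0^{-1}$ is HS. Hence $[\sigma,L_*]H_0^{-1}$ and its time derivative are HS.

Define an off-diagonal $\Xi(t)$ by $[\sigma H_0,\Xi]=[\sigma,L_*]$. In the oscillator basis this amounts to dividing by a sum of two positive energies, so $\Xi$ and $\dot\Xi$ are HS. Then

$$\frac d{dt}\,\mathcal U^{-1}(\sigma+\Xi)\,\mathcal U=\mathcal U^{-1}\big(\dot\Xi+i[L_*-\sigma H_0,\Xi]\big)\mathcal U$$

is HS. Integrating shows that $\|[\sigma,\mathcal U]\|_{\rm HS}$ is bounded for $0\le t\le\tau$.

By (13), the one-period propagator is $\mathcal U_1=Y\mathcal DY^{-1}$, where $Y=Y(0)$ and $\mathcal D=\mathrm{diag}(\mathcal D_+,\mathcal D_-)$ is unitary. Moreover $\|\mathcal D_\pm-e^{\mp iD\tau}\|\le C\eta\tau$. The spectra of $e^{\mp iD\tau}$ are at least $c\gamma\tau$ apart, so for large $C_0$ the spectra of $\mathcal D_\pm$ are disjoint.

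Put $\Gamma=Y^{-1}\sigma Y=\sigma Y^\dagger Y$. The operator $[\Gamma,\mathcal D]=Y^{-1}[\sigma,\mathcal U_1]Y$ is HS, and so is its block $\Gamma_{+-}\mathcal D_--\mathcal D_+\Gamma_{+-}$. For disjoint spectra, the map $O\mapsto O\mathcal D_--\mathcal D_+O$ is inverted by a contour integral of resolvents [16], which preserves the HS class. Thus $\Gamma_{+-}$ and $\Gamma_{-+}=-\Gamma_{+-}^\dagger$ are HS.

Since $\Gamma^2=1$ and $\pm\Gamma_{\pm\pm}$ are positive, $\Gamma-\sigma$ is HS as well. Consequently

$$[\sigma,\mathcal U_1^n]=Y[\Gamma-\sigma,\mathcal D^n]Y^{-1}$$

has an HS norm bounded independently of $n$. Together with (b) and the bound within one period, this proves (d).

*Choosing the rotation frequency*—Let $\omega_r,\omega_z$ be integers, so that the spectrum of $H_0-\mu$ lies in $\zeta+\mathbb Z$. The high Bogoliubov frequencies cluster at these points:

$$\mathrm{dist}(E_a,\zeta+\mathbb Z)\le CE_a^{-1/2}. \tag{14}$$

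To see this, write $W_0=\rho K\rho$ with $K$ bounded. Let $L_0u=Eu$ with $E$ large and $d_E=\mathrm{dist}(E,\zeta+\mathbb Z)>0$. Then

$$\rho u=\rho\,[E-\sigma(H_0-\mu)]^{-1}\rho\;\sigma K\rho u .$$

Expanding the resolvent in the $\Pi_n$ and using (9) gives $1\le CE^{-1/2}(d_E^{-1}+\ln E)$, which implies (14).

Suppose now that $|p\Omega-E_a-E_b|<1$ with $p\ge1$ and $E_b\ge E_a$. Then $E_b\ge(\Omega-1)/2$, so (14) gives

$$|p\Omega-E_a-E_b|\ge\mathrm{dist}(p\Omega-\zeta-E_a,\mathbb Z)-C\Omega^{-1/2}. \tag{15}$$

Under (6), the number $d=\inf_{a\ge0}\mathrm{dist}(\zeta+E_a,\mathbb Z)$ is positive, because $\zeta+E_a$ tends to $2\zeta$ modulo one. For integer $\Omega$, the right side of (15) is at least $d-C\Omega^{-1/2}$ for every $p$. Hence $\gamma_\infty\ge d/2$ at large $\Omega$, which proves the first part of Corollary 1.

The locking need not be perfect. A detuning $\delta\Omega$ changes $\gamma_J$ by at most $J|\delta\Omega|$. For $|\delta\Omega|\le d/4$ the theorem thus applies with $J=\lfloor d/(4|\delta\Omega|)\rfloor$, and the growth rate is exponentially small in $1/|\delta\Omega|$.

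For Corollary 2, suppose that $\gamma_J<C_0\eta$. By (15), for some $p\le J$ the number $p\Omega-\zeta$ lies within $C\eta$ of the set $\{E_a\}$ modulo one. Since $D\ge cH_0$, at most $C\nu^3$ frequencies lie below $\nu$. By (14), all the others lie within $C\nu^{-1/2}$ of $\zeta$ modulo one. The $C\eta$-neighbourhood of the set therefore has measure at most

$$C(\nu^3\eta+\nu^{-1/2})\le C\eta^{1/7}\qquad\text{for }\nu=\eta^{-2/7}.$$

The map $\Omega\mapsto p\Omega \bmod 1$ preserves measure on a unit interval. The excluded frequencies thus have measure at most $CJ\eta^{1/7}$, which tends to zero for $\kappa<1/14$. The remaining statements follow from (b), and from (c) with $T=\exp(\Omega^\kappa/5)$.

*Excluding accidental resonances*—It remains to show that (6) is generic. The region (3) is convex and contains the half-line $g_d=0$, $g>0$, where we formally allow both signs of $g_d$. By (S) and the implicit function theorem, $\chi$ and $\mu$ are analytic in the couplings. Since $\mu$ is not constant, $2\zeta\notin\mathbb Z$ almost everywhere.

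Let $\mathsf L$ be the usual Bogoliubov operator without the projections $Q$, whose spectrum is $\{\pm E_a\}_{a\ge0}$. Fix an integer $n$. The operators $\mathsf L-(n-\zeta)$ form an analytic Fredholm family of index zero, so their non-invertibility is locally the vanishing of an analytic determinant. It therefore occurs either everywhere in (3) or on a null set. It suffices to find one invertible point for each $n$.

Take $g_d=0$ and small $g>0$. Let $\chi_0$ be the oscillator ground state and $I=\int\chi_0^4$, so that $-\zeta=gI+o(g)$. Near zero the only eigenvalue of $\mathsf L$ is $0$, which settles $n=0$. For $n\ne0$, the eigenvalues near $n$, if there are any, are

$$n+\mathrm{sgn}(n)\,gI(2\lambda-1)+o(g).$$

Here $\lambda$ runs over the eigenvalues of $\chi_0^2/I$ restricted to the oscillator shell with excitation energy $|n|$. A resonance that persists as $g\to0$ would require $\lambda=1$ for $n>0$, or $\lambda=0$ for $n<0$. Clearly $\lambda>0$, and we now show that $\lambda<1$.

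Fix the angular momentum $\ell$ and the parity in $z$. In the state with radial quantum number $j$ and axial quantum number $k$, the diagonal element of $\chi_0^2/I$ is the standard Gaussian integral

$$2^{-2j-|\ell|}\binom{2j+|\ell|}{j}\,q_k\ \le\ q_jq_k,\qquad q_j=4^{-j}\binom{2j}{j}.$$

If the sector contains only one state, this element is at most $1/2$. Otherwise, order its states by increasing $j$ with labels $i=0,\dots,m$, where $m\ge1$. Their energies are equal, so $j_i\ge i$ and $k_i\ge2(m-i)$. The $q_j$ decrease strictly and have the generating function $(1-x)^{-1/2}$. The trace in the sector is therefore at most

$$\sum_{i=0}^mq_i\,q_{2(m-i)}<\sum_{i=0}^mq_i\,q_{m-i}=1 .$$

The matrix is positive, so $\lambda<1$. A countable union of null sets is null, and Corollary 1 follows.

*Stabilizing strongly dipolar gases*—At $\varphi=\pi/2$, the region (3) contains all antidipolar condensates with $\varepsilon_{\rm dd}<2$. At the magic angle, $\alpha=0$, it contains every $\varepsilon_{\rm dd}$. For $\varepsilon_{\rm dd}>1$ the instantaneous energy is unbounded below at every moment, yet the rotating condensate is linearly stable. The stabilization that Ref. [1] inferred from the averaged energy thus holds for the driven equation itself.

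There is no conflict with Refs. [5,6]. The Thomas-Fermi limit is taken at fixed $\Omega$, whereas our threshold depends on the coupling.

We have not computed the constants, but a rough estimate, which is not part of the proof, indicates the scale. The pair gain during one passage through the cloud is the dipolar mean-field energy times the crossing time, as in Ref. [8]. In physical units it is small when $\hbar\Omega\gg\varepsilon_{\rm dd}^2\mu^3/(\hbar\omega)^2$. For $\mu/h=200$ Hz, $\omega/2\pi=50$ Hz and $\varepsilon_{\rm dd}\approx1$, this scale is about 3 kHz.

The results have definite limits. They hold within Gross-Pitaevskii and Bogoliubov theory, for dipoles that follow the field, and they do not cover anharmonic traps. The depletion bound is uniform in time but depends on $\Omega$. Nonlinear stability is proved over the times stated in (c), and we have not analysed the ramp that prepares the state.

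*Conclusion*—Dynamical instability is not an unavoidable cost of rotational tuning. In a commensurate harmonic trap, most fast rotation frequencies make its growth rate smaller than any power of $1/\Omega$. For almost all couplings with a positive averaged interaction, locking the rotation to the trap removes it entirely and keeps the number of excited atoms bounded. This holds over the whole tuning range from $1$ to $-1/2$.

---

[1] S. Giovanazzi, A. Görlitz, and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002).

[2] P. Pedri and L. Santos, Phys. Rev. Lett. **95**, 200404 (2005).

[3] J. Sánchez-Baena and J. Boronat, arXiv:2609.01137.

[4] Y. Tang, W. Kao, K.-Y. Li, and B. L. Lev, Phys. Rev. Lett. **120**, 230401 (2018).

[5] S. B. Prasad, T. Bland, B. C. Mulkerin, N. G. Parker, and A. M. Martin, Phys. Rev. Lett. **122**, 050401 (2019).

[6] S. B. Prasad, B. C. Mulkerin, and A. M. Martin, arXiv:2010.10033.

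[7] D. Baillie and P. B. Blakie, Phys. Rev. A **101**, 043606 (2020); arXiv:1906.06115.

[8] L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature **551**, 356 (2017).

[9] A. Weinstein, Duke Math. J. **44**, 883 (1977).

[10] See V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

[11] B. Grébert and E. Paturel, arXiv:1603.07455.

[12] L. Franzoi and A. Maspero, arXiv:1806.01704.

[13] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[14] R. Lavine, J. Funct. Anal. **12**, 30 (1973).

[15] R. Bhatia, C. Davis, and A. McIntosh, Linear Algebra Appl. **52/53**, 45 (1983).

[16] M. Rosenblum, Duke Math. J. **23**, 263 (1956).
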